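\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Cq}{\C_q[G]}
\newcommand{\Cqp}{\C_{q,p}[G]}
\newcommand{\ct}{\tilde{c}}
\newcommand{\tb}{\bar{t}}
\newcommand{\ra}{\triangleleft}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\rk}{rk}
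\DeclareMathOperator{\ev}{ev}

\begin{document}

\title[Primitive ideals of multi-parameter quantum groups]{A short proof of the classification of primitive ideals in multi-parameter quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center} {\bf Introduction} \end{center}

\smallskip

Suppose that $G$ is a connected complex semi-simple group, with maximal torus $H$ and Weyl group $W$, and that $q$ is not a root of unity. Hodges, Levasseur and Toro \cite{HLT} proved that the primitive ideals of the multi-parameter quantum group $\Cqp$ form one $H$-orbit for each $w\in W\times W$. More precisely, every prime ideal has a type $w$, and the primes of type $w$ are those of a localization $A_w$ of a quotient $\Cqp/I_w$. They are induced from the center of $A_w$, which is a Laurent polynomial ring, and the primitive ones correspond to the maximal ideals of the center. We give a short proof of this theorem for all $G$, $q$ and $p$ allowed in \cite{HLT}, together with the formula for the dimension of the orbits in the algebraic case. From the theory of quantum groups we assume only three textbook facts about finite dimensional $U_q(\g)$-modules, listed in \S\ref{notation}.

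The difficult point is that $A_w$ has no non-trivial $H$-stable ideals. In \cite{HLT} this is obtained from the adjoint action on two subalgebras $C_w^{\pm}$ of $A_w$. To compute that action one deforms the Drinfeld double and the Rosso--Tanisaki pairing, proves that the deformed pairing is non-degenerate, and identifies $\C_{q,p}[B^-]$ with a quantized Borel subalgebra. One then finds the socles of $C_w^{\pm}$ and of their tensor product, and passes to a further localization. We replace all of these steps by one calculation, made in $\Cqp$ itself.

Section 1 sets up the algebra and proves two standard lemmas. The first is a commutation relation. The second writes any $H$-eigenvector as $\sum x_ky_k$, where the $x_k$ are matrix coefficients of a highest weight vector and the $y_k$ are matrix coefficients of a lowest weight vector.

Section 2 contains the calculation. If $\sum x_ky_k$ lies in an ideal, then so does the sum obtained by applying a Chevalley generator $E_i$ to the $x_k$ alone, or $F_i$ to the $y_k$ alone, with harmless scalars inserted. Only the terms of the $R$-matrix attached to $0$ and to the simple roots play a role.

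The classification is carried out in Section 3. Given an $H$-eigenvector which is non-zero modulo $I_w$, we apply these operations for as long as possible. What remains is a product of two extremal matrix coefficients, and this is a unit of $A_w$. The proof that $A_w\neq 0$ is also direct: we exhibit a subcoalgebra of $U_q(\g)$ on which $I_w$ vanishes and these products do not.

In the one-parameter case the theorem is due to Hodges and Levasseur for $SL(n)$ \cite{HL1,HL2} and to Joseph in general \cite{J1,J2}. Later work such as \cite{Y,LV,Ra} quotes it from these sources and \cite{HLT}. Our proof owes its strategy to them. The operators of Section 2 are instances of the twisted adjoint action, and the idea of reducing to the socle of a dual Demazure module is Joseph's. The fact that suitable coefficients act on only one of two factors appears in the proof of \cite[Theorem 4.12]{HLT}, where the argument is credited to \cite{J1}. Our contribution is to evaluate $2\rk\g$ of these operators directly on products, before taking any quotient or localization, and to observe that nothing more about the adjoint action is needed.

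The remaining ingredients are adapted from known arguments and are proved in full. The determination of the type of a prime goes back to Soibelman \cite{So} and follows \cite[Theorem 4.4]{HLT}. The subcoalgebra just mentioned is a two-sided version of the space of monomials attached to Feigin's homomorphism \cite{Be}. The passage to the center is the usual argument on minimal supports; see \cite[Theorem 4.15]{HLT} and \cite{GL}.

\bigskip

\section{Multi-parameter Quantum Groups}

\subsection{Notation}\label{notation}
Let $\g\ne0$ be the Lie algebra of $G$, with Cartan subalgebra $\h$, simple roots $\alpha_1,\dots,\alpha_n$, coroots $h_i$ and simple reflections $s_i$. Let $\bL$ be the character group of $H$, let $\bL^+$ be the set of its dominant elements, and put $\bQ_+=\sum\mathbb{N}\alpha_i$. We write $\beta>0$ for $\beta\in\bQ_+\setminus\{0\}$. The invariant form $(\ ,\ )$ is normalized so that the numbers $d_i=(\alpha_i,\alpha_i)/2$ are relatively prime positive integers. It is rational on $\bL$. We fix a regular dominant weight $\rho\in\bL^+$; any one will do.

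Choose $\hbar\in\C\setminus i\pi\Q$ and set $q^x=\exp(-x\hbar/2)$. Thus $q^x\neq1$ for every non-zero rational number $x$. Let $u$ be an alternating bilinear form on $\h^*$. Define $\Phi$ by $u(\lambda,\mu)=(\Phi\lambda,\mu)$, and put
\[
\Phi_\pm=\Phi\pm I,\qquad p(\lambda,\mu)=q^{u(\lambda,\mu)/2},\qquad \chi(\lambda,\mu)=q^{(\lambda,\Phi_+\mu)} .
\]
Every antisymmetric bicharacter $p$ on $\bL$ arises in this way. Notice that
\begin{equation}\label{transpose}
(\Phi_\pm\lambda,\mu)=-(\lambda,\Phi_\mp\mu),\qquad \chi(\lambda,\mu)\chi(\mu,\lambda)=q^{2(\lambda,\mu)}.
\end{equation}

Let $U=U_q(\g)$ be the quantized enveloping algebra with generators $E_i$, $F_i$ and $K_\lambda$, $\lambda\in\bL$. With $K_i=K_{\alpha_i}$, the elements $K_\lambda$ are group-like and
\[
\Delta E_i=E_i\otimes1+K_i\otimes E_i,\qquad \Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i,\qquad S(E_i)=-K_i^{-1}E_i .
\]
The subalgebras generated by the $E_i$, the $F_i$ and the $K_\lambda$ are denoted by $U^+$, $U^-$ and $U^0$, and $U^\pm_{\pm\beta}$ are the weight spaces of $U^\pm$. Let $\cC$ be the category of finite dimensional modules $M=\bigoplus_{\mu\in\bL}M_\mu$, where $K_\lambda$ acts on $M_\mu$ by $q^{(\lambda,\mu)}$. We use the following facts, which hold whenever $q$ is not a root of unity; see \cite[Chapters 5--8]{Ja} and \cite{APW}, and for the third also \cite[\S4]{T}.

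\begin{enumerate}
\item[(R1)] The category $\cC$ is semi-simple. For $\Lambda\in\bL^+$ it has a simple object $L^+(\Lambda)$ of highest weight $\Lambda$ and a simple object $L^-(\Lambda)$ of lowest weight $-\Lambda$. Either family exhausts the simple objects, and their characters are the classical ones.
\end{enumerate}
For $y\in W$ we choose a vector $v^\pm_{y\Lambda}$ spanning the weight space $L^\pm(\Lambda)_{\pm y\Lambda}$.
\begin{enumerate}
\item[(R2)] The annihilator of $v^-_\Lambda$ in $U^+$ is the left ideal generated by the $E_i^{\Lambda(h_i)+1}$.
\item[(R3)] There are elements $\Theta_\beta\in U^-_{-\beta}\otimes U^+_\beta$, $\beta\in\bQ_+$, with $\Theta_0=1\otimes1$ and $\Theta_{\alpha_i}\in\C^*\,F_i\otimes E_i$, such that for $M,N$ in $\cC$ the formula
\[
R(v'\otimes v)=q^{-(\gamma,\gamma')}\sum_\beta\Theta_\beta(v\otimes v'),\qquad v\in M_\gamma,\ v'\in N_{\gamma'},
\]
defines a $U$-module map $R:N\otimes M\to M\otimes N$.
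\end{enumerate}
We write $\Theta_\beta=F_\beta\otimes E_\beta$, with a finite summation understood.

\subsection{Quantized function algebras}
For $M$ in $\cC$, $f\in M^*$ and $v\in M$, define $c_{f,v}\in U^*$ by $c_{f,v}(\xi)=f(\xi v)$. These matrix coefficients form the algebra $\Cq$, whose product $\bullet$ is dual to $\Delta$. Say that $f$ has weight $\eta$ if it vanishes on $M_\nu$ for all $\nu\ne\eta$. The $c_{f,v}$ with $f$ of weight $\eta$ and $v\in M_\gamma$ form a subspace $A_{\eta,\gamma}$ (denoted by $A_{-\eta,\gamma}$ in \cite{HLT}). These subspaces are the joint eigenspaces for left and right translation by $U^0$, and they grade $\Cq$ by $\bL\times\bL$. The word \emph{homogeneous} refers to this bigrading unless another grading is specified.

\begin{defn}
The algebra $A=\Cqp$ is the space $\Cq$ with the product
\[
ab=p(\eta,\eta')\,p(\gamma,\gamma')^{-1}\,a\bullet b,\qquad a\in A_{\eta,\gamma},\ b\in A_{\eta',\gamma'}.
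\]
\end{defn}

The product of two bigraded subspaces does not depend on $p$. In particular $A$ and $\Cq$ have the same bigraded ideals. An element $h\in H$ acts on $A_{\eta,\gamma}$ by the scalar $\gamma(h)$. We call $\gamma$ the \emph{$H$-degree}; a subspace is $H$-stable exactly when it is graded by $H$-degree.

We make $A$ a right $U$-module by $(a\ra\xi)(\xi')=a(\xi\xi')$. Thus $c_{f,v}\ra\xi=c_{f\xi,v}$, where $(f\xi)(v)=f(\xi v)$. The operator $E_i$ lowers the first degree by $\alpha_i$, and $F_i$ raises it by $\alpha_i$. For $\Lambda\in\bL^+$ set
\[
A^\pm_\Lambda=\{c_{f,v^\pm_\Lambda}\mid f\in L^\pm(\Lambda)^*\}\cong L^\pm(\Lambda)^* .
\]
By (R1), $A^+_\Lambda$ contains $c_{f,v}$ whenever $v$ has weight $\Lambda$ and is killed by all the $E_i$.

Let $\{v_j\}$ be a basis of an object of $\cC$, with $v_j$ of weight $\nu_j$, and let $\{f_j\}$ be the dual basis. Put
\[
t_{kj}=c_{f_k,v_j}\in A_{\nu_k,\nu_j},\qquad \tb_{jl}=t_{jl}\circ S\in A_{-\nu_l,-\nu_j}.
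\]
Then
\begin{equation}\label{antipode}
\sum_j t_{kj}\tb_{jl}=\delta_{kl}=\sum_j\tb_{kj}t_{jl}.
\end{equation}
For the product $\bullet$ this is the antipode axiom. Twisting multiplies all the terms of either sum by one scalar $p(\nu_k,\nu_l)^{\mp1}$, which is $1$ when $k=l$.

\subsection{Commutation and factorization}
The next two lemmas are well known; compare \cite[Corollary 3.10 and Theorem 4.1]{HLT}, \cite{So} and \cite[9.1.5, 9.2.2]{J2}.

\begin{lem}\label{comm}
Let $a\in A_{\eta,\gamma}$ and $b\in A_{\eta',\gamma'}$. Assume that, for some $\Lambda\in\bL^+$, either $b\in A^+_\Lambda$ or $a\in A^-_\Lambda$. Then
\[
ab=\chi(\gamma,\gamma')\Big(\chi(\eta,\eta')^{-1}\,ba+\sum_{\beta>0}\kappa_\beta\,(b\ra E_\beta)(a\ra F_\beta)\Big),
\]
where the scalars $\kappa_\beta$ are non-zero and depend only on $\beta$, $\eta$ and $\eta'$.
\end{lem}

\begin{proof}
Write $a=c_{f,v}$ and $b=c_{f',v'}$, where either $v'$ is a highest weight vector or $v$ is a lowest weight vector. Then $R(v'\otimes v)=q^{-(\gamma,\gamma')}v\otimes v'$, while
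\[
(f\otimes f')\circ R=\sum_{\beta\in\bQ_+}q^{-(\eta+\beta,\eta'-\beta)}\,f'E_\beta\otimes fF_\beta .
\]
Since $R$ is a module map, it follows that
\[
a\bullet b=q^{(\gamma,\gamma')}\sum_{\beta\in\bQ_+}q^{-(\eta+\beta,\eta'-\beta)}\,(b\ra E_\beta)\bullet(a\ra F_\beta).
\]
In terms of the product of $A$, the factor in front becomes $q^{(\gamma,\gamma')}p(\gamma',\gamma)^2=\chi(\gamma,\gamma')$, and the coefficient of the term indexed by $\beta$ becomes
\[
\kappa_\beta=q^{-(\eta+\beta,\eta'-\beta)}\,p(\eta,\eta')\,p(\eta+\beta,\eta'-\beta).
\]
In particular $\kappa_0=\chi(\eta,\eta')^{-1}$.
\end{proof}

\begin{lem}\label{factor}
Every $H$-eigenvector of $A$ lies in $A^+_\Lambda A^-_{\Lambda'}$ for some $\Lambda,\Lambda'\in\bL^+$.
\end{lem}

\begin{proof}
Taking a direct sum of modules, we may write the element as $c_{f,v}$ with $v\in M_\gamma$. Let $\Lambda'$ be a multiple of $\rho$ so large that $\Lambda=\Lambda'+\gamma$ is dominant and $E_i^{\Lambda'(h_i)+1}v=0$ for all $i$. Put $N=L^-(\Lambda')$. By (R2) there is a linear map $\psi:N\to M$ with
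\[
\psi(\xi v^-_{\Lambda'})=K_\Lambda^{-1}\xi K_\Lambda v\qquad(\xi\in U^+).
\]
Give $\Hom_\C(N,M)$ the usual action $\xi\cdot\psi=\sum\xi_{(1)}\psi S(\xi_{(2)})$. Then $\psi$ has weight $\Lambda$, and $E_i\cdot\psi=E_i\psi-q^{(\Lambda,\alpha_i)}\psi E_i=0$. The evaluation map $\ev:\Hom_\C(N,M)\otimes N\to M$ is a module map sending $\psi\otimes v^-_{\Lambda'}$ to $v$. Hence
\[
c_{f,v}=c_{f\circ\ev,\;\psi\otimes v^-_{\Lambda'}}\in A^+_\Lambda\bullet A^-_{\Lambda'}=A^+_\Lambda A^-_{\Lambda'}.\qedhere
\]
\end{proof}

\medskip

\section{Operators Preserving Ideals}

Ideals of $A$ need not be stable under the right action of $U$. On a product $A^+_\Lambda A^-_{\Lambda'}$, however, the action of $E_i$ on the first factor and that of $F_i$ on the second can be expressed through multiplication in $A$.

\begin{prop}\label{key}
Fix $\Lambda,\Lambda'\in\bL^+$ and $1\le i\le n$. There are linear maps $D_i,D_i':A\to A$, preserving every two-sided ideal, such that for all homogeneous $x\in A^+_\Lambda$ and $y\in A^-_{\Lambda'}$,
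\[
D_i(xy)=\kappa\,(x\ra E_i)\,y,\qquad D_i'(xy)=\kappa'\,x\,(y\ra F_i).
\]
Here $\kappa$ and $\kappa'$ are non-zero scalars depending only on $i$ and the degrees of $x$ and $y$.
\end{prop}

\begin{proof}
Since $\rho$ is regular, $L^+(\rho)$ has a basis of weight vectors $\{v_j\}$ which includes $v_0=v^+_\rho$ and $v_i=F_iv_0$. Let $t_{kj}$ and $\tb_{jl}$ be as in \eqref{antipode}. Then
\[
t_{kj}\ra\xi=c_{f_k\xi,\,v_j},\qquad \tb_{jl}\ra\xi=c_{f_j,\,S(\xi)v_l}\circ S .
\]
No weight of $L^+(\rho)$ lies above $\rho$, and only $\rho$ lies above $\rho-\alpha_i$. So for $\beta>0$ the elements $t_{0j}\ra F_\beta$ and $\tb_{j0}\ra E_\beta$ vanish, and so do $t_{ij}\ra F_\beta$ and $\tb_{ji}\ra E_\beta$ unless $\beta=\alpha_i$. Moreover $f_iF_i=f_0$, and $S(E_i)v_i$ is a non-zero multiple of $v_0$.

Let $\ast$ stand for any non-zero scalar which depends only on $i$ and the degrees of $x$ and $y$, and \emph{not on $j$}. We have just seen that $t_{ij}\ra F_i=t_{0j}$ and $\tb_{ji}\ra E_i=\ast\,\tb_{j0}$. The first degrees of $t_{kj}$ and $\tb_{jl}$ do not involve $j$. Therefore Lemma \ref{comm} gives
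\begin{align*}
\chi(\nu_j,\Lambda)^{-1}\,t_{0j}\,x&=\ast\,x\,t_{0j}, &
\chi(\nu_j,\Lambda)^{-1}\,t_{ij}\,x&=\ast\,x\,t_{ij}+\ast\,(x\ra E_i)\,t_{0j},\\
\chi(\Lambda',\nu_j)^{-1}\,y\,\tb_{j0}&=\ast\,\tb_{j0}\,y, &
\chi(\Lambda',\nu_j)^{-1}\,y\,\tb_{ji}&=\ast\,\tb_{ji}\,y+\ast\,\tb_{j0}\,(y\ra F_i).
\end{align*}
Put $m_j=\chi(\nu_j,\Lambda)^{-1}\chi(\Lambda',\nu_j)^{-1}$ and define
\[
D_i(a)=\sum_j m_j\,t_{ij}\,a\,\tb_{j0},\qquad D'_i(a)=\sum_j m_j\,t_{0j}\,a\,\tb_{ji}.
\]
These maps clearly preserve ideals. By the four relations above,
\begin{align*}
D_i(xy)&=\ast\,x\Big(\sum_j t_{ij}\tb_{j0}\Big)y+\ast\,(x\ra E_i)\Big(\sum_j t_{0j}\tb_{j0}\Big)y,\\
D'_i(xy)&=\ast\,x\Big(\sum_j t_{0j}\tb_{ji}\Big)y+\ast\,x\Big(\sum_j t_{0j}\tb_{j0}\Big)(y\ra F_i).
\end{align*}
In each line the first sum is $0$ and the second is $1$, by \eqref{antipode}.
\end{proof}

\begin{rem}
Take $G=SL(2)$ and let $\Lambda=\Lambda'=\rho$ be the fundamental weight. Write $a,b,c,d$ for $t_{00},t_{01},t_{10},t_{11}$. Then $D_1(z)=q^{-1}czd-q^2dzc$, and $D_1(ab)=(1-q^2)\,cb$, in agreement with $a\ra E_1=c$.
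\end{rem}

\medskip

\section{Prime and Primitive Ideals}

\subsection{The type of a prime ideal}
Let $w=(w_+,w_-)\in W\times W$. For $\Lambda\in\bL^+$ consider the Demazure modules and their orthogonals,
\[
V^\pm_\Lambda=U^\pm v^\pm_{w_\pm\Lambda}\subset L^\pm(\Lambda),\qquad
N^\pm_\Lambda=\{c_{f,v^\pm_\Lambda}\mid f(V^\pm_\Lambda)=0\}\subset A^\pm_\Lambda .
\]
Each $N^\pm_\Lambda$ is a bigraded right $U^\pm$-submodule. Let $I_w$ be the ideal generated by all the $N^+_\Lambda$ and $N^-_\Lambda$. Let $c_{w\Lambda}$ span the component of degree $(w_+\Lambda,\Lambda)$ of $A^+_\Lambda$, and let $\ct_{w\Lambda}$ span the component of degree $(-w_-\Lambda,-\Lambda)$ of $A^-_\Lambda$. Set
\[
\cE_w=\{\kappa\,c_{w\Lambda}\ct_{w\Lambda'}\mid\kappa\in\C^*,\ \Lambda,\Lambda'\in\bL^+\}.
\]
These are the objects so denoted in \cite[\S4.1]{HLT}.

For $\beta>0$, weight considerations show that $c_{w\Lambda}\ra U^+_\beta\subset N^+_\Lambda$ and $\ct_{w\Lambda}\ra U^-_{-\beta}\subset N^-_\Lambda$. By Lemma \ref{comm} and \eqref{transpose} we therefore have, for $a\in A_{\eta,\gamma}$ and modulo $I_w$,
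\begin{equation}\label{normal}
\begin{aligned}
c_{w\Lambda}\,a&\equiv q^{(\Phi_+w_+\Lambda,\eta)-(\Phi_+\Lambda,\gamma)}\,a\,c_{w\Lambda},\\
\ct_{w\Lambda}\,a&\equiv q^{(\Phi_-\Lambda,\gamma)-(\Phi_-w_-\Lambda,\eta)}\,a\,\ct_{w\Lambda}.
\end{aligned}
\end{equation}
The vector $v^+_\Lambda\otimes v^+_{\Lambda'}$ generates a copy of $L^+(\Lambda+\Lambda')$. This copy contains $v^+_{w_+\Lambda}\otimes v^+_{w_+\Lambda'}$, because the corresponding weight space of the tensor product is one dimensional. Hence $c_{w\Lambda}c_{w\Lambda'}\in\C^*c_{w(\Lambda+\Lambda')}$, and likewise for $\ct$. So the image of $\cE_w$ in $A/I_w$ is a multiplicative set of homogeneous normal elements, and we can form the bigraded algebra
\[
A_w=(A/I_w)[\cE_w^{-1}].
\]
The next result says that $A_w\neq0$.

\begin{prop}\label{nonzero}
$I_w\cap\cE_w=\emptyset$.
\end{prop}

\begin{proof}
Suppose that $y=s_iy'$ is longer than $y'$. Then $v^+_{y'\Lambda}$ and $v^+_{y\Lambda}$ are the highest and lowest weight vectors of a simple module over the subalgebra generated by $E_i,F_i,K_i^{\pm1}$. Consequently $U^+v^+_{y\Lambda}$ contains $U^+v^+_{y'\Lambda}$. It is also stable under $F_i$, since $F_iv^+_{y\Lambda}=0$ and $[F_i,U^+]\subset U^+U^0$.

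Choose reduced expressions $w_+=s_{i_1}\cdots s_{i_k}$ and $w_-=s_{j_1}\cdots s_{j_m}$. By induction on the length, every monomial $F_{i_1}^{a_1}\cdots F_{i_k}^{a_k}$ sends $v^+_\Lambda$ into $V^+_\Lambda$, and some such monomial sends it to a non-zero multiple of $v^+_{w_+\Lambda}$. The same holds for the monomials $E_{j_1}^{b_1}\cdots E_{j_m}^{b_m}$, with $v^-_\Lambda$, $V^-_\Lambda$ and $v^-_{w_-\Lambda}$. Let
\[
C=U^0\cdot U^0[F_{i_1}]\cdots U^0[F_{i_k}]\cdot U^0[E_{j_1}]\cdots U^0[E_{j_m}].
\]
Being a product of Hopf subalgebras, $C$ is a subcoalgebra of $U$, and $U^0CU^0=C$. Its orthogonal $C^\perp$ is thus a bigraded ideal of $\Cq$, and hence of $A$. We have $Cv^+_\Lambda\subset V^+_\Lambda$, and also $Cv^-_\Lambda\subset U^-V^-_\Lambda=V^-_\Lambda$. Therefore $I_w\subset C^\perp$.

Given $\Lambda$ and $\Lambda'$, choose monomials $\xi_-$ in the $F$'s and $\xi_+$ in the $E$'s as above, carrying $v^+_\Lambda$ and $v^-_{\Lambda'}$ to non-zero multiples of $v^+_{w_+\Lambda}$ and $v^-_{w_-\Lambda'}$ respectively. Then $\xi_+(v^+_\Lambda\otimes v^-_{\Lambda'})$ is a non-zero multiple of $v^+_\Lambda\otimes v^-_{w_-\Lambda'}$. Applying $\xi_-$ gives a non-zero multiple of $v^+_{w_+\Lambda}\otimes v^-_{w_-\Lambda'}$, plus terms whose second factor has lower weight. Hence $c_{w\Lambda}\ct_{w\Lambda'}$ does not vanish at $\xi_-\xi_+\in C$.
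\end{proof}

\begin{defn}
A prime ideal has \emph{type $w$} if it contains $I_w$ and does not meet $\cE_w$. The sets of prime and of primitive ideals of type $w$ are written $\Spec_wA$ and $\Prim_wA$.
\end{defn}

\begin{prop}\label{type}
Every prime ideal $P$ of $A$ has exactly one type.
\end{prop}

\begin{proof}
Call a homogeneous element $x\in A^+_\Lambda\setminus P$ \emph{extremal} if $x\ra U^+_\beta\subset P$ for all $\beta>0$. A bigraded right $U^+$-submodule of $A^+_\Lambda$ which is not contained in $P$ contains an extremal element: take a homogeneous element outside $P$ whose first degree is minimal. This applies to $A^+_\Lambda$ itself, since $1\in AA^+_\Lambda$ by \eqref{antipode}.

By Lemma \ref{comm}, extremal elements are normal modulo $P$. Let $x$ and $x'$ be extremal, of degrees $(\mu,\Lambda)$ and $(\mu',\Lambda')$. Then $xx'\notin P$ because $P$ is prime. Using the lemma twice, together with \eqref{transpose}, we get
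\[
xx'\equiv q^{2(\Lambda,\Lambda')-2(\mu,\mu')}\,xx'\pmod P .
\]
Hence $(\mu,\mu')=(\Lambda,\Lambda')$. Fix an extremal $x'\in A^+_\rho$. Taking $x=x'$ shows that the weight $\mu'$ of $L^+(\rho)$ has the same length as $\rho$, so $\mu'=w_+\rho$ for a unique $w_+\in W$. For an arbitrary extremal $x$ we now have $(\Lambda-w_+^{-1}\mu,\rho)=0$. As $\Lambda-w_+^{-1}\mu\in\bQ_+$, this forces $\mu=w_+\Lambda$.

Thus the extremal elements of $A^+_\Lambda$ are the non-zero multiples of $c_{w\Lambda}$, and in particular $c_{w\Lambda}\notin P$. The submodule $N^+_\Lambda$ contains no extremal element, so it lies in $P$.

The same argument applies to $A^-_\Lambda$ and $U^-$, using the other case of Lemma \ref{comm}. It yields $w_-\in W$ with $\ct_{w\Lambda}\notin P$ and $N^-_\Lambda\subset P$ for all $\Lambda$. Products of non-zero normal elements of a prime ring are non-zero, so $P$ has type $w=(w_+,w_-)$. Finally, if $P$ has type $w'$, then $c_{w'\rho}$ is extremal, whence $w'_+=w_+$. Similarly $w'_-=w_-$.
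\end{proof}

\subsection{The $H$-stable ideals}
We come to the central step.

\begin{thm}\label{core}
Let $J\supset I_w$ be an ideal of $A$ containing an $H$-eigenvector which is not in $I_w$. Then $J$ meets $\cE_w$.
\end{thm}

\begin{proof}
By Lemma \ref{factor} the eigenvector lies in some $A^+_\Lambda A^-_{\Lambda'}$. Put
\[
X=A^+_\Lambda/N^+_\Lambda\cong(V^+_\Lambda)^*,\qquad Y=A^-_{\Lambda'}/N^-_{\Lambda'}\cong(V^-_{\Lambda'})^* .
\]
These are right modules over $U^+$ and $U^-$ respectively, graded by the first degree. Multiplication induces a map $X\otimes Y\to A/I_w$, and the preimage $T$ of $J/I_w$ is non-zero.

By Proposition \ref{key}, $T$ is stable under operators $\mathsf E_i$ and $\mathsf F_i$ which agree on each component $X_\eta\otimes Y_{\eta'}$ with non-zero multiples of $E_i\otimes1$ and $1\otimes F_i$. All these operators strictly decrease $(\eta-\eta',\rho)$, so every sufficiently long product of them is zero. Hence some non-zero $t\in T$ is killed by all of them. Since each operator sends distinct components into distinct components, $t$ is killed by every $E_i\otimes1$ and every $1\otimes F_i$.

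An element of $X$ killed by all the $E_i$ is a linear form on $V^+_\Lambda/\sum_iE_iV^+_\Lambda$. This quotient is spanned by the class of $v^+_{w_+\Lambda}$, so the element is a multiple of $c_{w\Lambda}$. In the same way, an element of $Y$ killed by all the $F_i$ is a multiple of $\ct_{w\Lambda'}$. Thus $t$ is a non-zero multiple of $c_{w\Lambda}\otimes\ct_{w\Lambda'}$, and $c_{w\Lambda}\ct_{w\Lambda'}\in J$.
\end{proof}

\begin{cor}\label{simple}
The algebra $A_w$ is non-zero, it contains $A/I_w$, and its only $H$-stable ideals are $0$ and $A_w$.
\end{cor}

\begin{proof}
We know from Proposition \ref{nonzero} that $A_w\ne0$. The preimage in $A$ of a proper $H$-stable ideal of $A_w$ is $H$-stable, contains $I_w$ and misses $\cE_w$. By the theorem it equals $I_w$. Applied to the zero ideal, this shows that $A/I_w\subset A_w$. The last assertion follows because an ideal of $A_w$ is generated by its intersection with $A/I_w$.
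\end{proof}

\subsection{The classification}
What remains is general ring theory.

\begin{lem}\label{graded}
Let $B\neq0$ be an $\bL$-graded $\C$-algebra of countable dimension whose only graded ideals are $0$ and $B$, and let $Z$ be its center.
\begin{enumerate}
\item $Z=\bigoplus_{\gamma\in\bL'}\C z_\gamma$, where $\bL'$ is a subgroup of $\bL$ and $z_\gamma$ is a unit of degree $\gamma$. In particular $Z$ is a Laurent polynomial ring in $\rk\bL'$ variables.
\item The maps $\mathfrak a\mapsto\mathfrak aB$ and $J\mapsto J\cap Z$ are inverse bijections between the ideals of $Z$ and those of $B$. They match prime ideals with prime ideals.
\end{enumerate}
\end{lem}

\begin{proof}
In this proof, homogeneity refers to the $\bL$-grading. The center is graded, and its non-zero homogeneous elements generate the unit ideal, so they are units. Thus $Z_0$ is a field of countable dimension over $\C$, that is, $Z_0=\C$. This gives (1).

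If $\Gamma\ni0$ is a set of representatives for $\bL/\bL'$, multiplication identifies $B$ with $Z\otimes\bigoplus_{\gamma\in\Gamma}B_\gamma$. Hence $\mathfrak aB\cap Z=\mathfrak a$.

Now let $J$ be an ideal of $B$ and let $0\ne x\in J$. We show that $x\in(J\cap Z)B$, by induction on the size of $\Supp x=\{\gamma\mid x_\gamma\ne0\}$. Among the non-zero elements of $J$ supported in a translate of $\Supp x$, choose one, $y$, with support of least size. Pick $\lambda\in\Supp y$ and write $1=\sum a_ky_\lambda b_k$, where $a_k$ and $b_k$ are homogeneous with degrees adding up to $-\lambda$. Then $z=\sum a_kyb_k$ lies in $J$, satisfies $z_0=1$, and is supported in $\Supp y-\lambda$. For homogeneous $b$, the commutator $bz-zb\in J$ is supported in a translate of $\Supp y\setminus\{\lambda\}$, so it is zero. Thus $z\in J\cap Z$. Choose $\mu$ with $\mu+\Supp z\subset\Supp x$. Then $x-x_\mu z\in J$ has smaller support than $x$, and the induction is complete.

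The bijection respects inclusions and products, and hence primality.
\end{proof}

\begin{thm}\label{main}
One has $\Spec\Cqp=\bigsqcup_{w\in W\times W}\Spec_w\Cqp$. For each $w$, let $Z_w$ be the center of $A_w$.
\begin{enumerate}
\item $Z_w=\bigoplus_{\gamma\in\bL_w}\C z_\gamma$, where $\bL_w$ is a subgroup of $\bL$ and $z_\gamma$ is a unit of $H$-degree $\gamma$. The group $H$ permutes the maximal ideals of $Z_w$ transitively, with stabilizer $\bigcap_{\gamma\in\bL_w}\Ker\gamma$.
\item Every ideal of $A_w$ is generated by its intersection with $Z_w$.
\item Extension and contraction give $H$-equivariant, order preserving bijections
\[
\Spec_w\Cqp\cong\Spec A_w\cong\Spec Z_w ,
\]
under which $\Prim_w\Cqp$ corresponds to the set of maximal ideals of $Z_w$.
\end{enumerate}
Consequently $w\mapsto\Prim_w\Cqp$ is a bijection from $W\times W$ onto the set of $H$-orbits in $\Prim\Cqp$.
\end{thm}

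\begin{proof}
The partition is Proposition \ref{type}. By Corollary \ref{simple}, Lemma \ref{graded} applies to $A_w$ graded by $H$-degree. It gives the form of $Z_w$, assertion (2), and the second bijection in (3). Two characters of the algebra $Z_w$ differ by a homomorphism $\bL_w\to\C^*$. The restriction map $H=\Hom(\bL,\C^*)\to\Hom(\bL_w,\C^*)$ is surjective, and the rest of (1) follows.

The first bijection in (3) is the usual one for a localization; we recall why no chain condition is needed. If $J$ is an ideal of $A/I_w$, the right ideal $JA_w$ is stable under conjugation by each $e\in\cE_w$. This automorphism is diagonalizable by \eqref{normal}, so $JA_w$ is stable under its inverse too, and is therefore a two-sided ideal. Thus extension preserves products of ideals. Every ideal of $A_w$ is the extension of its contraction. A prime of type $w$ is the contraction of its extension, since the elements of $\cE_w$ are normal and non-zero, hence regular, modulo that prime. These three facts give the bijection.

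Let $P\in\Prim_wA$ be the annihilator of a simple module $M$. The kernel and image on $M$ of any $e\in\cE_w$ are submodules, and $e\notin P$, so $e$ acts bijectively. Hence $M$ is a simple $A_w$-module. Its endomorphism ring is a division algebra of countable dimension over $\C$, so $Z_w$ acts by scalars. Thus $P$ corresponds to a maximal ideal of $Z_w$.

These maximal ideals form one orbit and $\Prim_wA$ is $H$-stable, so it only remains to show that $\Prim_wA$ is not empty. The element $e=c_{w\rho}^2\ct_{w\rho}$ is a unit of $A_w$ of $H$-degree $\rho\ne0$. Order the group $\bL$ totally and compare highest and lowest terms: for $b\neq0$, the product $b(1-e)$ has non-zero components in at least two $H$-degrees. So $1-e$ is not left invertible, and it lies in a maximal left ideal of $A/I_w$. The corresponding simple module contains a vector $v\ne0$ with $ev=v$. Modulo $I_w$, every element of $\cE_w$ divides a power of $e$, because any $\Lambda\in\bL^+$ satisfies $N\rho-\Lambda\in\bL^+$ for large $N$. Hence no element of $\cE_w$ kills $v$, and the annihilator of the module has type $w$.
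\end{proof}

\begin{rem}
The zero ideal of $Z_w$ corresponds to $I_w$, by Corollary \ref{simple}. So the proof also shows that the ideals $I_w$ are prime, and that they are the only $H$-stable primes of $\Cqp$.
\end{rem}

\subsection{The algebraic case}
We finish with the dimension of the orbits when $p$ is $q$-rational, that is, when $u(\bL\times\bL)\subset\Q$. As in \cite{HLT}, put
\[
\sigma(w)=\Phi_-w_-\Phi_+-\Phi_+w_+\Phi_-,\qquad s(w)=\operatorname{codim}\Ker_{\h^*}\sigma(w).
\]
The central elements used below are those of \cite[Proposition 4.17]{HLT}.

\begin{thm}\label{dim}
If $p$ is $q$-rational, then for every $P\in\Prim_w\Cqp$,
\[
\dim(H/\Stab_HP)=\dim Z_w=n-s(w).
\]
\end{thm}

\begin{proof}
By Theorem \ref{main}, both dimensions equal $\rk\bL_w$. Since $\sigma(w)$ is defined over $\Q$, it suffices to show that $\bL_w$ has finite index in $\bL\cap\Ker\sigma(w)$. The scalars in \eqref{normal} are characters of the degree of $a$, so those relations hold for all homogeneous $a\in A_w$.

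Let $\gamma\in\bL_w$. The center is bigraded, so $z_\gamma$ is homogeneous, say of degree $(\eta,\gamma)$. For $a=z_\gamma$ the scalars in \eqref{normal} are equal to $1$ for all $\Lambda\in\bL^+$. The exponents are rational, so they vanish. By \eqref{transpose} this means that
\[
\Phi_-\eta=w_+\Phi_-\gamma,\qquad \Phi_+\eta=w_-\Phi_+\gamma .
\]
Hence $\sigma(w)\gamma=\Phi_-\Phi_+\eta-\Phi_+\Phi_-\eta=0$.

Conversely, for $\mu=\Lambda-\Lambda'\in\bL$ put $c_{w\mu}=c_{w\Lambda}c_{w\Lambda'}^{-1}$ and $\ct_{w\mu}=\ct_{w\Lambda}\ct_{w\Lambda'}^{-1}$. These units are well defined up to scalars and satisfy \eqref{normal} with $\mu$ in place of $\Lambda$. Let $\lambda\in\bL\cap\Ker\sigma(w)$ be such that $\Phi\lambda\in\bL$; such $\lambda$ form a subgroup of finite index. The unit $y=c_{w\,\Phi_-\lambda}\,\ct_{w\,\Phi_+\lambda}$ has $H$-degree $-2\lambda$. For $a$ of degree $(\eta,\gamma)$, the relations \eqref{normal} give
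\[
ya=q^{-(\sigma(w)\lambda,\eta)}\,ay=ay .
\]
Therefore $-2\lambda\in\bL_w$, which completes the proof.
\end{proof}

\end{document}
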